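\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\title{A short proof of the limit shape theorem\\ for random square Young tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\paragraph{Abstract.} We give a short, elementary proof of the
Pittel--Romik limit shape theorem for a uniform random $n\times n$
Young tableau, including its rate of convergence. The proof yields
more: with high probability every rescaled entry, whether in the
interior or on the boundary, is within $O(\sqrt{\log n/n})$ of the
limit surface. We start from Marchal's formula for the law of a
diagonal, which we reprove. An integration by parts shows that the
diagonal stays close to its most likely position, and a Sturm
comparison places that position on the limit surface.

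\tableofcontents

\section{Introduction}

\subsection{Random square Young tableaux}

Let ${\cal T}_n$ be the set of arrays $T=(t_{i,j})_{i,j=1}^n$ that
contain each of $1,2,\ldots,n^2$ once and increase along rows and
columns. These are the \emph{square Young tableaux}. Write $\pr_n$ for
the uniform measure on ${\cal T}_n$. Pittel and Romik found that, after
rescaling, almost all such arrays follow one surface $L$, defined
below. To state their result, put
$$ D_{i,j}=\left|\frac{t_{i,j}}{n^2}-L\left(\frac in,\frac jn\right)\right|. $$

\paragraph{Theorem 1. (Pittel--Romik \cite{pr})} For every
$\epsilon>0$, as $n\to\infty$:

\smallskip
(i) $\pr_n\left(\max_{1\le i,j\le n}D_{i,j}>\epsilon\right)\to0$;

\smallskip
(ii) $\pr_n\left(\max D_{i,j}>n^{-(1-\epsilon)/2}\right)\to0$, where the
maximum is over the cells with $\min(ij,(n-i)(n-j))>n^{3/2+\epsilon}$.

\paragraph{Definition of $L$.} For $(x,y)\in[0,1]^2$ with $x+y\le1$,
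the value $L(x,y)$ is the number $\alpha\in[0,1/2]$ with
$4\alpha(1-\alpha)\ge(x-y)^2$ that solves
\begin{equation}\label{eq:L}
x+y=\frac2\pi(x-y)\arctan\frac{c(x-y)}{r}+\frac2\pi\arctan\frac rc ,
\end{equation}
where $c=1-2\alpha$ and $r=\sqrt{4\alpha(1-\alpha)-(x-y)^2}$. When $c$
or $r$ vanishes, the right side is read as a limit. On the other half of
the square, $L(x,y)=1-L(1-x,1-y)$. Note that $L(x,y)=L(y,x)$. The
corners $(1,0)$ and $(0,1)$, where $L=1/2$, play no role below. At the
other points, unique solvability of \eqref{eq:L} is checked in the proof
of Lemma 4.

\subsection{A uniform rate of convergence}

Both parts of Theorem 1 will follow from one inequality, which holds for
each $n$ and excludes no cells.

\paragraph{Theorem 2.} For all $n\ge1$ and $\lambda>0$,
$$ \pr_n\left(\max_{1\le i,j\le n}D_{i,j}>\frac{\sqrt2+\lambda}{\sqrt n}\right)
\le 4n^2e^{-\lambda^2/2}. $$

\medskip
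For example, $\lambda=3\sqrt{\log n}$ gives
$\max D_{i,j}=O(\sqrt{\log n/n})$ outside an event of probability at
most $4n^{-5/2}$. Beyond calculus and linear algebra, the only result we
quote in the proof is Hoeffding's bound for the binomial distribution.

\subsection{Earlier work}

The proof in \cite{pr} (see also \cite[Chapter 3]{romik}) turns the hook
formula into a large deviation estimate, and finds the minimizer of the
rate functional by inverting a Hilbert transform. The rate in (ii) is
approached through inequalities for fractional integrals, and the
boundary of the square requires a separate argument. Limit surfaces for
more general shapes have been obtained from asymptotic representation
theory \cite{biane,ms}, from variational principles for dimer models
\cite{sun,prause}, and from a determinantal point process \cite{bbfm}.

The work closest to ours is Marchal's \cite{marchal}. He showed that each
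diagonal of a continuous version of the tableau is a Jacobi ensemble.
By quoting the limiting spectral law of that ensemble, he recovered $L$
along a diagonal, without a rate. Our Lemmas 1 and 2 are essentially his
Proposition 1 and Theorem 3. We include proofs, replacing his limiting
argument for Lemma 2 by a determinant identity.

It goes back to Stieltjes that the most likely configuration of a Jacobi
ensemble consists of the zeros of a Jacobi polynomial
\cite[Section 6.7]{szego}; Lemma 5 is his computation. Dette and Nagel
\cite{dn} used a tridiagonal matrix model to bound the distance between
the ensemble and such zeros. In the notation below their error is of
order $(\log n/d)^{1/4}$, which is too large for Theorem 1(ii). Hermann
and Voit \cite{hv} studied the ensemble in the angular coordinates that
we use, for a fixed number of particles and large parameters.

What we add is the pair of uniform estimates in Lemma 3 and Theorem 3,
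which replace all asymptotic theory of the ensemble. Their tools are
familiar ones. Lemma 3 combines integration by parts, as in Stein's
method, with the sign argument behind the maximum principle for Dyson
Brownian motion. Theorem 3 uses Sturm comparison with a
Liouville--Green function; for classical estimates of this kind see
\cite{makai} and \cite[Chapter VI]{szego}.

\subsection{Organization of the paper}

In section 2 we compute the law of a diagonal, show that it concentrates
at its mode, and deduce Theorems 1 and 2 from a deterministic statement
about the mode, Theorem 3. That statement is proved in section 3.
Section 4 contains remarks and open problems.

\section{The diagonals of a random square tableau}

\subsection{Continuous tableaux}

Let $T$ be uniform in ${\cal T}_n$ and put $N=n^2$. Let
$\xi_1<\cdots<\xi_N$ be the order statistics of $N$ independent uniform
points of $(0,1)$, independent of $T$. Set $X_{i,j}=\xi_{t_{i,j}}$.

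\paragraph{Lemma 1.} The array $X$ is uniformly distributed on the
polytope of arrays in $(0,1)^{n\times n}$ that increase along rows and
columns. For every $s>0$,
$$ \pr\left(\max_{i,j}\left|X_{i,j}-\frac{t_{i,j}}{n^2}\right|>s\right)
\le 2n^2e^{-2n^2s^2}. $$

\paragraph{Proof.} Up to a null set, the relative order of the entries
divides the polytope into congruent simplices, one for each tableau.
Given $T$, the array $X$ is uniform on the corresponding simplex. This
proves the first claim.

Hoeffding's inequality \cite{hoeffding} states that for a binomial
$(N,p)$ variable $B$, each of the events $B\ge N(p+s)$ and $B\le N(p-s)$
has probability at most $e^{-2Ns^2}$. If $\xi_k>k/N+s$, then fewer than
$k$ points lie in $[0,k/N+s]$. If $\xi_k<k/N-s$, then at least $k$ lie in
$[0,k/N-s]$. Hence $\pr(|\xi_k-k/N|>s)\le2e^{-2Ns^2}$. Sum over $k$.
\qed

\subsection{The law of a diagonal}

By \emph{diagonal $e$} we mean the $n-|e|$ cells with $i-j=e$, listed in
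increasing order of $i$. Transposition exchanges diagonals $e$ and $-e$
and preserves the law of $X$. So we fix
$$ 0\le d\le n-1,\qquad m=n-d, $$
and study diagonal $d$. Write $\Delta(x)=\prod_{k<l}(x_l-x_k)$. The sign
$\propto$ means equality up to a nonzero constant factor.

\paragraph{Lemma 2.} On $0<x_1<\cdots<x_m<1$, the vector
$(X_{k+d,k})_{k=1}^m$ has density proportional to
$$ \Delta(x)^2\prod_{k=1}^m\big(x_k(1-x_k)\big)^d. $$

\paragraph{Proof.} The inequalities defining the polytope say that
neighboring diagonals interlace. Let $V_e(x)$ be the volume of the set
of admissible fillings of the cells with $i-j<e$, given the values $x$
on diagonal $e$. By transposition, the required density is proportional
to $V_d(x)V_{-d}(x)$. It therefore suffices to show that
\begin{equation}\label{eq:V}
V_e(x)\propto\Delta(x)\prod_k\big(x_k(1-x_k)\big)^{\max(e,0)}.
\end{equation}
We use induction on $e$, starting from $V_{1-n}=1$. The function
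$V_{e+1}(x)$ is the integral of $V_e(y)$ over the vectors $y$ that
interlace with $x$. Put $p=n-|e|$. For polynomials
$F_0=1,F_1,\ldots,F_p$ and points $s_0<\cdots<s_p$, integrating row by
row gives
\begin{multline}\label{eq:det}
\int_{s_{k-1}<y_k<s_k\ (1\le k\le p)}\det\big[F_l'(y_k)\big]_{k,l=1}^p\,dy\\
=\det\big[F_l(s_k)-F_l(s_{k-1})\big]_{k,l=1}^p
=\det\big[F_l(s_k)\big]_{k,l=0}^p .
\end{multline}

If $e<0$, the domain of integration for $V_{e+1}(x)$ is that of
\eqref{eq:det} with $s=(x_1,\ldots,x_{p+1})$. Take $F_l(y)=y^l$. The
integrand is proportional to $\Delta(y)$, and the right side is
$\Delta(x)$.

If $e\ge0$, the domain is given by $s=(0,x_1,\ldots,x_{p-1},1)$. Take
$$ F_l(y)=\big(y(1-y)\big)^{e+1}y^{l-1}\quad(1\le l<p),\qquad
F_p(y)=\int_0^y\big(u(1-u)\big)^e\,du. $$
The polynomials $F_l'(y)/(y(1-y))^e$, $1\le l\le p$, have exact degrees
$1,\ldots,p-1,0$. So the integrand is proportional to $V_e(y)$. On the
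right side, the first row is $(1,0,\ldots,0)$ and the last is
$(1,0,\ldots,0,F_p(1))$. The determinant is thus
$$ \pm F_p(1)\det\big[F_l(x_k)\big]_{k,l=1}^{p-1}\propto
\Delta(x)\prod_k\big(x_k(1-x_k)\big)^{e+1}. $$
This proves \eqref{eq:V}. \qed

\subsection{Concentration at the mode}

Define angles $\Theta_k\in(0,\pi)$ by $X_{k+d,k}=(1-\cos\Theta_k)/2$. By
Lemma 2, the vector $\Theta$ has density proportional to
\begin{equation}\label{eq:h}
h(\theta)=\prod_{k}\sin^{2d+1}\theta_k\prod_{k<l}(\cos\theta_k-\cos\theta_l)^2
\end{equation}
on the simplex $W=\{0<\theta_1<\cdots<\theta_m<\pi\}$. The function $h$
is smooth, positive in $W$ and zero on its boundary. Fix a point
$z\in W$ at which $h$ is maximal. We call it the \emph{mode}.

\paragraph{Lemma 3.} For every $\rho>0$,
$$ \pr\left(\max_k|\Theta_k-z_k|>\rho\right)\le2m\,e^{-n\rho^2/2}. $$

\paragraph{Proof.} Factoring the differences of cosines gives
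$$ h(\theta)\propto\prod_\ell\big(\sin\ell(\theta)\big)^{w_\ell}, $$
where $\ell$ runs over the linear forms $\theta_k$, with $w_\ell=2d+1$,
and $(\theta_l\pm\theta_k)/2$ for $k<l$, with $w_\ell=2$. Each form maps
$W$ into $(0,\pi)$. For $a,b\in\mathbb{R}^m$, the mixed terms from the
two signs cancel, and so
\begin{equation}\label{eq:forms}
\sum_\ell w_\ell\,\ell(a)\ell(b)=(2d+1)\,a\cdot b+\sum_{k<l}(a_kb_k+a_lb_l)
=(n+d)\,a\cdot b.
\end{equation}

Let $Y=\Theta-z$. Fix an integer $p\ge1$ and let
$\varphi=(Y_k^{2p-1})_{k=1}^m$. The map $y\mapsto y^{2p-1}$ is odd and
increasing, so $\ell(\varphi)\ell(Y)\ge0$ for each of our forms. Also
$\cot'\le-1$ on $(0,\pi)$, so
$\cot\ell(z)-\cot\ell(\Theta)=\kappa_\ell\,\ell(Y)$ with
$\kappa_\ell\ge1$. Using $\nabla\log h(z)=0$ and then \eqref{eq:forms},
we obtain
\begin{align*}
-\varphi\cdot\nabla\log h(\Theta)
&=\sum_\ell w_\ell\,\ell(\varphi)\big(\cot\ell(z)-\cot\ell(\Theta)\big)\\
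&\ge\sum_\ell w_\ell\,\ell(\varphi)\ell(Y)\ \ge\ n\sum_kY_k^{2p}.
\end{align*}
Take expectations and integrate by parts on the left. There is no
boundary term, because $h$ vanishes on the boundary of $W$. The result is
$$ (2p-1)\,\ex\sum_kY_k^{2p-2}\ \ge\ n\,\ex\sum_kY_k^{2p}. $$
By induction, $\ex\sum_kY_k^{2p}\le m\,(2p-1)!!/n^p$. Summing the power
series gives $\ex\sum_k\cosh(uY_k)\le m\,e^{u^2/(2n)}$ for all real $u$.
Now take $u=n\rho$ and apply Markov's inequality, with
$\cosh(u\rho)\ge e^{u\rho}/2$. \qed

\subsection{Deduction of Theorems 1 and 2}

It remains to know where the mode is. Section 3 gives the following
answer.

\paragraph{Theorem 3.} For $1\le k\le m$,
$$ \left|\frac{1-\cos z_k}{2}-L\left(\frac{k+d}{n},\frac kn\right)\right|
\le\sqrt{\frac2n}. $$

\paragraph{Proof of Theorem 2.} Put $s=\lambda/(2\sqrt n)$. The function
$(1-\cos\theta)/2$ is $\frac12$-Lipschitz. By Lemma 3 with $\rho=2s$ and
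Theorem 3, the inequality
$$ \left|X_{i,j}-L\left(\frac in,\frac jn\right)\right|\le\sqrt{\frac2n}+s $$
holds on all of diagonal $d$, except with probability at most
$2me^{-\lambda^2/2}$. By symmetry the same is true on diagonal $-d$. The
lengths of the diagonals add up to $n^2$, so the inequality holds for
all cells, except with probability at most $2n^2e^{-\lambda^2/2}$. By
Lemma 1, $|X_{i,j}-t_{i,j}/n^2|\le s$ for all cells, except with
probability at most $2n^2e^{-n\lambda^2/2}\le2n^2e^{-\lambda^2/2}$. The
triangle inequality finishes the proof. \qed

\paragraph{Proof of Theorem 1.} For large $n$, apply Theorem 2 with
$\lambda=\epsilon\sqrt n-\sqrt2$ to get (i), and with
$\lambda=n^{\epsilon/2}-\sqrt2$ to get (ii). In both cases
$4n^2e^{-\lambda^2/2}\to0$. \qed

\section{Location of the mode}

\subsection{Preliminaries}

We first rewrite the definition of $L$ in terms of angles. For
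$0\le\delta<1$ and $0\le\theta\le\pi$, put
$$ \Phi_\delta(\theta)=\frac1\pi\int_0^\theta
\left(1-\frac{\delta^2}{\sin^2\tau}\right)_+^{1/2}d\tau,\qquad
J_\delta=[\arcsin\delta,\ \pi-\arcsin\delta], $$
where $a_+=\max(a,0)$. The function $\Phi_\delta$ is strictly increasing
on $J_\delta$ and constant on either side of it.

\paragraph{Lemma 4.} (i) $\Phi_\delta(\pi)=1-\delta$. If
$(x,y)\in[0,1]^2$ and $x-y=\delta$, then $L(x,y)=(1-\cos\theta)/2$,
where $\theta$ is the point of $J_\delta$ with $\Phi_\delta(\theta)=y$.

(ii) For $\theta,\theta'\in J_\delta$,
$$ |\Phi_\delta(\theta)-\Phi_\delta(\theta')|\ge\tfrac18(\cos\theta-\cos\theta')^2. $$

\paragraph{Proof.} (i) In \eqref{eq:L}, substitute
$\alpha=(1-\cos\theta)/2$ with $\arcsin\delta\le\theta\le\pi/2$. Then
$c=\cos\theta$ and $r=(\sin^2\theta-\delta^2)^{1/2}$. Call the right side
$E(\theta)$. Inside this interval,
$$ \Big(\frac cr\Big)'=-\frac{(1-\delta^2)\sin\theta}{r^3},\qquad
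r^2+c^2=1-\delta^2,\qquad r^2+\delta^2c^2=(1-\delta^2)\sin^2\theta, $$
and therefore
$$ \frac\pi2E'(\theta)=-\frac{\delta^2}{r\sin\theta}+\frac{\sin\theta}{r}
=\frac{r}{\sin\theta}=\pi\Phi_\delta'(\theta). $$
The limits of $E$ at the left and right endpoints are $\delta$ and $1$.
Hence $E=\delta+2\Phi_\delta$ and $\Phi_\delta(\pi/2)=(1-\delta)/2$. As
$x+y=\delta+2y$, equation \eqref{eq:L} reads $\Phi_\delta(\theta)=y$,
and it has exactly one solution when $x+y\le1$.

By the symmetry of the integrand,
$\Phi_\delta(\pi-\theta)=1-\delta-\Phi_\delta(\theta)$. This gives the
value of $\Phi_\delta(\pi)$. It also gives the case $x+y>1$, since there
$L(x,y)=1-L(1-y,1-x)$ and $1-x=1-\delta-y$.

(ii) Let $a\le b$ be the two cosines, so that
$-\sqrt{1-\delta^2}\le a\le b\le\sqrt{1-\delta^2}$. The substitution
$u=\cos\tau$ turns the left side into
$$ \frac1\pi\int_a^b\frac{\sqrt{1-\delta^2-u^2}}{1-u^2}\,du
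\ \ge\ \frac1\pi\int_a^b\sqrt{(b-u)(u-a)}\,du=\frac{(b-a)^2}{8}, $$
the last integral being the area of a half disc. \qed

\subsection{A differential equation}

The coordinates $z_1,\ldots,z_m$ of the mode are the zeros in $(0,\pi)$
of the function
$$ f(\theta)=\sin^d\theta\cdot P(\cos\theta),\qquad\text{where }
P(u)=\prod_{k=1}^m(u-\cos z_k). $$

\paragraph{Lemma 5.} On $(0,\pi)$ we have $f''+Qf=0$, where
$$ Q(\theta)=n^2-\frac{d(d-1)}{\sin^2\theta}. $$

\paragraph{Proof.} Put $u_k=\cos z_k$. By \eqref{eq:h}, the equation
$\partial_k\log h(z)=0$ says that
$$ \frac{(2d+1)u_k}{1-u_k^2}=\sum_{l\ne k}\frac{2}{u_k-u_l}=\frac{P''(u_k)}{P'(u_k)}. $$
Thus the polynomial $(1-u^2)P''-(2d+1)uP'$, of degree at most $m$,
vanishes at all $m$ zeros of $P$. Comparing coefficients of $u^m$ shows
that it equals $-m(m+2d)P$. With $u=\cos\theta$, differentiation gives
$$ f''=\left(\frac{d(d-1)}{\sin^2\theta}-d^2\right)f
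+\sin^d\theta\,\big[(1-u^2)P''(u)-(2d+1)uP'(u)\big]. $$
Since $d^2+m(m+2d)=n^2$, the lemma follows. \qed

\bigskip
Because $d(d-1)\ge0$, the function $Q$ is concave. This is the property
that limits the gaps between zeros.

\paragraph{Lemma 6.} If $f$ has no zero in an open interval
$I\subset(0,\pi)$, then $\int_I\sqrt{Q_+}\le\pi$.

\paragraph{Proof.} Suppose otherwise. The set $\{Q>0\}$ is an interval,
so there is $[a,b]\subset I$ on which $Q>0$ and for which
$\int_a^b\sqrt Q=\pi$. Changing the sign of $f$ if necessary, we may
assume that $f>0$ on $[a,b]$. Put
$$ A=Q^{-1/4},\qquad S(\theta)=\int_a^\theta\sqrt Q,\qquad g=A\sin S. $$
The function $A$ is convex, being a decreasing convex function of a
concave function. Since $A^2S'=1$, we have $2A'S'+AS''=0$, and so
$$ g''+Qg=A''\sin S\ge0\qquad\text{on }[a,b]. $$
By Lemma 5, $(g'f-gf')'=(g''+Qg)f\ge0$. But $g'f-gf'$ equals
$Q^{1/4}f>0$ at $a$ and $-Q^{1/4}f<0$ at $b$, a contradiction. \qed

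\subsection{Proof of Theorem 3}

Put
$$ \delta=\frac dn,\qquad\gamma=\frac{\sqrt{d(d-1)}}{n},\qquad
\eta=n(\delta-\gamma). $$
Then $\eta\ge0$, with equality only for $d=0$, and
$\sqrt{Q_+}=\pi n\Phi_\gamma'$ almost everywhere.

The points $z_1,\ldots,z_m$ cut $(0,\pi)$ into $m+1$ intervals. By
Lemma 6, $n\Phi_\gamma$ increases by at most $1$ across each of them. By
Lemma 4(i), its total increase is $n(1-\gamma)=m+\eta$. Adding up the
first $k$ intervals, and then the last $m+1-k$, gives
\begin{equation}\label{eq:zk}
k-1+\eta\ \le\ n\Phi_\gamma(z_k)\ \le\ k.
\end{equation}
It follows that $z_k\in J_\gamma$. Indeed, for $d=0$ we have
$J_\gamma=[0,\pi]$, while for $d\ge1$ the bounds \eqref{eq:zk} give
$0<\Phi_\gamma(z_k)<\Phi_\gamma(\pi)$.

By Lemma 4(i), $L((k+d)/n,k/n)=(1-\cos\theta)/2$, where
$\theta\in J_\delta\subset J_\gamma$ and $n\Phi_\delta(\theta)=k$. The
difference $n\Phi_\gamma-n\Phi_\delta$ is nondecreasing on $[0,\pi]$,
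from $0$ to $\eta$. Hence
\begin{equation}\label{eq:theta}
k\ \le\ n\Phi_\gamma(\theta)\ \le\ k+\eta.
\end{equation}
Together, \eqref{eq:zk} and \eqref{eq:theta} give
$0\le\Phi_\gamma(\theta)-\Phi_\gamma(z_k)\le1/n$. Lemma 4(ii), applied to
$\Phi_\gamma$, now yields $|\cos z_k-\cos\theta|\le\sqrt{8/n}$, which is
the assertion of the theorem. \qed

\section{Discussion}

\subsection{The rate of convergence}

The power of $n$ in Theorem 2 is optimal. By Lemma 2 with $d=n-1$, the
corner entry $X_{n,1}$ has the Beta$(n,n)$ law. It is therefore
asymptotically normal, with variance $1/(8n+4)$. By Lemma 1,
$t_{n,1}/n^2$ has the same fluctuations of order $n^{-1/2}$. This was
observed in \cite{marchal}.

Theorem 2 also covers a range in which we could not follow the argument
in the 2004 arXiv version of \cite{pr}. The proof of (ii) there ends with
a bound of the form $C\exp(3n-cn^2\rho^{2+\epsilon})$, in which $\rho$ is
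of order
$$ n^{-1}\sqrt{\min(ij,(n-i)(n-j))}\cdot n^{-(1-\epsilon)/2}. $$
At the edge of the permitted region $\rho$ is of order
$n^{-3/4+\epsilon}$, and for small $\epsilon$ that bound does not tend
to zero. Our proof shows that the statement is correct there as well.

\subsection{Open problems}

\begin{itemize}
\item {\bf The logarithm.} The factor $\sqrt{\log n}$ comes from a union
bound over all cells. Is the sequence $\sqrt n\,\max_{i,j}D_{i,j}$ tight?

\item {\bf Other shapes.} For a general diagram, the law of a diagonal
need not have the product form of Lemma 2. For which shapes does an
analogue of Lemma 3 still hold? Some hypothesis should be expected, since
the limit surface can be discontinuous \cite{bbfm}.
\end{itemize}

\end{document}
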